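\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\def\GL{\operatorname{GL}\nolimits}
\def\Sym{{\mathfrak{S}}}
\def\bB{{\mathbf{B}}}
\def\bw{{\mathbf{w}}}
\def\M{{\mathcal{M}}}
\def\CM{{\mathbf{C}}}
\def\FM{{\mathbf{F}}}
\def\ZM{{\mathbf{Z}}}

\title{Springer theory in braid groups and Smith's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\flushleft {\bf Abstract} \small
Bessis, Digne and Michel determined the centralizers of the regular roots of
the full twist in Artin's braid groups and in several other complex braid
groups. We give a short proof of their theorem, with no Garside theory. It
applies Smith's theorem on maps of prime period to the universal cover of a
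configuration space.\par
}

\bigskip

{\bf Notations}

A superscript $G$ indicates fixed points under the group $G$. The group of
complex $d$-th roots of unity is $\mu_d$, and $p$ always stands for a prime.
Manifolds are smooth, finite dimensional and without boundary; they need not
be compact. A manifold is {\em aspherical} if it is connected and its
homotopy groups $\pi_i$ vanish for $i\geq 2$, so that its universal cover is
contractible.

\smallskip
{\bf Introduction}

Consider a finite irreducible complex reflection group $W\subset\GL(V)$.
Write $\M$ for the set of vectors lying on no reflecting hyperplane, and
$X_W=\M/W$ for the complement of the discriminant. The braid group of $W$ is
$\bB=\pi_1(X_W)$. Scalar multiplication on $V$ induces an action of
$\CM^\times$ on $X_W$.

An integer $d\geq1$ is {\em regular} \cite{springer} when some $w\in W$ has an
eigenvector in $\M$ with eigenvalue $e^{2i\pi/d}$. The centralizer $C_W(w)$
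then acts as a reflection group on the corresponding eigenspace. The image
$x\in X_W$ of the eigenvector is fixed by $\mu_d$, and the loop
$s\mapsto e^{2i\pi s/d}x$, $0\leq s\leq1$, defines a braid $\bw$ lifting $w$.
Prompted by a question of Brou\'e and Michel \cite{brmi}, Bessis, Digne and
Michel proposed the following.

\begin{conj}[{\cite[0.1]{BDM}}]
\label{conjecture}
The braid group of $C_W(w)$ is mapped isomorphically onto the centralizer of
$\bw$ in $\bB$.
\end{conj}

They also translated it into a statement on fixed points. The braid group of
$C_W(w)$ is $\pi_1(X_W^{\mu_d},x)$, by \cite[1.2]{bessis}, and the centralizer
of $\bw$ is $\pi_1(X_W,x)^{\mu_d}$. Their main theorem, which we prove anew,
is stated in these terms. Groups are named as in \cite{shto}.

\begin{theo}[{\cite[0.2]{BDM}}]
\label{main}
Assume that $W$ is a symmetric group $\Sym_n$, a group $G(m,1,r)$ with $m>1$,
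or one of $G_4$, $G_5$, $G_8$, $G_{10}$, $G_{16}$, $G_{18}$, $G_{25}$,
$G_{26}$, $G_{32}$. For every regular number $d$ and every
$x\in X_W^{\mu_d}$, the inclusion of $X_W^{\mu_d}$ in $X_W$ gives an
isomorphism
$$\pi_1(X_W^{\mu_d},x)\stackrel{\sim}{\longrightarrow}\pi_1(X_W,x)^{\mu_d}.$$
\end{theo}

In \cite{BDM}, surjectivity comes from normal forms in the Birman-Ko-Lee
monoid, and injectivity is quoted from \cite{bessis}. Conjecture
\ref{conjecture} has since been proved by Bessis for well-generated groups
\cite[12.4]{kpi1} and by Garnier in general \cite{garnier}, using dual braid
monoids and Garside categories. The description of all centralizers in
Artin's braid groups by Gonz\'alez-Meneses and Wiest \cite{gmw} relies on
\cite{BDM} for periodic braids.

The argument below runs as follows. By Smith's theorem, a symmetry of prime
order $p$ of the universal cover has a fixed set with the mod $p$ homology of
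a point. In degree $0$, this gives surjectivity for $d=p$. In degree $1$, it
says that the kernel has no quotient $\ZM/p$, and a group of pure braids with
this property is trivial. The fixed set of $\mu_p$ in a configuration space is
again a configuration space, so the other prime factors of $d$ can be treated
in turn.

No generators, relations or normal forms appear, and the cases $d\mid n$ and
$d\mid n-1$ of $\Sym_n$ are handled together with $G(m,1,r)$. Apart from
textbook facts, we use three results, each stated where it is needed:
equivariant triangulation, the Fadell-Neuwirth fibration and, for the nine
exceptional groups only, the theorem of Orlik and Solomon that \cite{BDM} also
uses. All these tools are classical; we know of no earlier proof of Theorem
\ref{main} by Smith theory.

\section{Symmetries of prime order}

This section does not involve braids. The method of lifting a periodic map of
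an aspherical manifold to the universal cover, and applying Smith theory
there, goes back to Borel and to Conner and Raymond \cite{cora}; see
\cite[section 3]{avramidi} for a later account. We claim no novelty for the
following statement, but prove it in full.

\begin{prop}
\label{aspherical}
Let a group $G$ of prime order $p$ act smoothly on an aspherical manifold $X$,
and let $x\in X^G$.
\begin{itemize}
\item[(i)] The morphism $\pi_1(X^G,x)\to\pi_1(X,x)^G$ is surjective.
\item[(ii)] Its kernel has no quotient isomorphic to $\ZM/p$.
\end{itemize}
\end{prop}

We first recall Smith's theorem \cite{smith}, with its standard proof (see
\cite[chapter III]{bredon}).

\begin{lemma}
\label{smith}
If a group $G$ of prime order $p$ acts smoothly on a contractible manifold
$Y$, then the reduced homology $\widetilde H_*(Y^G;\FM_p)$ is zero.
\end{lemma}

\begin{proof}
A manifold with a smooth action of a finite group has a triangulation for
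which the action is simplicial \cite{illman}. Take such a triangulation of
$Y$ and subdivide it barycentrically. A simplex stable under $G$ is then fixed
pointwise. Hence $Y^G$ is a subcomplex, and the other simplices fall into
orbits of size $p$.

Let $C'\subset C$ be the augmented simplicial chain complexes of $Y^G$ and $Y$
over $\FM_p$. Choose a generator $g$ of $G$ and let $t$ be the chain map
$g-1$, so that $t^p=0$. In each degree, $C$ is the direct sum of $C'$, which
$t$ kills, and of one copy of $\FM_p[G]=\FM_p[t]/(t^p)$ for each orbit of size
$p$. For $0<a<p$ we therefore have an exact sequence of complexes
$$0\longrightarrow C'\oplus t^{p-a}C\longrightarrow C
\stackrel{t^a}{\longrightarrow}t^aC\longrightarrow0.$$
Since $C$ is acyclic, it follows that
$$H_{i+1}(t^aC)\simeq H_i(C')\oplus H_i(t^{p-a}C).$$
All these groups vanish for $i>\dim Y$. By descending induction on $i$, for
all $a$ at once, they vanish for every $i$.
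\end{proof}

\begin{proof}[Proof of Proposition \ref{aspherical}]
Realize the universal cover $q:Y\to X$ as the space of homotopy classes of
paths starting at $x$, and let $y$ be the class of the constant path. The
formula $g[\gamma]=[g\circ\gamma]$ defines a smooth action of $G$ on $Y$ which
fixes $y$ and makes $q$ equivariant. The fibre $q^{-1}(x)$ is $\pi_1(X,x)$,
with its natural $G$-action. By Lemma \ref{smith}, $Y^G$ is path connected and
$H_1(Y^G;\FM_p)=0$.

(i) An element $b$ of $\pi_1(X,x)^G$ is a point of $Y^G$. Join $y$ to $b$ by a
path in $Y^G$. Its projection is a loop in $X^G$ representing $b$.

(ii) A loop at $y$ in $Y^G$ projects to a loop in $X^G$ which is
null-homotopic in $X$. Conversely, if a loop $\gamma$ at $x$ in $X^G$ is
null-homotopic in $X$, its lift $s\mapsto[\gamma|_{[0,s]}]$ is a loop in
$Y^G$. So the kernel is a quotient of $\pi_1(Y^G,y)$. The latter group does
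not map onto $\ZM/p$, because $H_1(Y^G;\FM_p)=0$.
\end{proof}

\section{Configuration spaces}

From now on, $U$ is either $\CM$ or $\CM^\times$. For $n\geq0$, let $\M_n(U)$
be the manifold of $n$-tuples of distinct points of $U$, and let
$X_n(U)=\M_n(U)/\Sym_n$ be the manifold of $n$-element subsets of $U$. For
$n=0$ both are a point. The group $\CM^\times$ acts smoothly on $X_n(U)$ by
multiplication. The {\em pure braid group} $P_n(U)=\pi_1(\M_n(U))$ is the
subgroup of $\pi_1(X_n(U))$ formed by the braids in which every string ends
where it starts.

\begin{lemma}
\label{pure}
\begin{itemize}
\item[(i)] The manifolds $\M_n(U)$ and $X_n(U)$ are aspherical.
\item[(ii)] Every non-trivial subgroup of $P_n(U)$ maps onto $\ZM$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. By Fadell and Neuwirth
\cite{fane}, forgetting the last point is a locally trivial fibration
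$\M_n(U)\to\M_{n-1}(U)$. Its fibre, $U$ minus $n-1$ points, has the homotopy
type of a connected graph. The homotopy exact sequence shows that $\M_n(U)$ is
aspherical, hence so is the manifold $X_n(U)$ that it covers. It also gives an
exact sequence
$$1\longrightarrow F\longrightarrow P_n(U)\longrightarrow P_{n-1}(U)
\longrightarrow1$$
with $F$ free. Let $K$ be a non-trivial subgroup of $P_n(U)$. If its image in
$P_{n-1}(U)$ is non-trivial, this image maps onto $\ZM$ by induction.
Otherwise $K\subset F$, so $K$ is a non-trivial free group and again maps onto
$\ZM$.
\end{proof}

\begin{defi}
A homeomorphism $h:X\to X'$ between spaces with a $\CM^\times$-action has
{\em weight} $k\geq1$ if $h(\zeta x)=\zeta^kh(x)$ for all $\zeta\in\CM^\times$
and $x\in X$.
\end{defi}

The following description of symmetric configurations is well known; compare
\cite[section 5]{BDM} and \cite[section 3]{gmw}.

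\begin{lemma}
\label{power}
Suppose that $X_n(U)^{\mu_p}$ is not empty, and put $r=\lfloor n/p\rfloor$.
Then
$$h:X_n(U)^{\mu_p}\longrightarrow X_r(\CM^\times),\qquad
x\longmapsto\{z^p\mid z\in x,\ z\neq0\}$$
is a homeomorphism of weight $p$.
\end{lemma}

\begin{proof}
A configuration fixed by $\mu_p$ consists of orbits of size $p$ in
$\CM^\times$, and possibly of the point $0$. So $n=pr+\epsilon$ with
$\epsilon\in\{0,1\}$. If $\epsilon=0$, no fixed configuration contains $0$. If
$\epsilon=1$, all of them do, and $U=\CM$. Identify each configuration with
the monic polynomial having its points as simple roots. The fixed
configurations are then exactly the polynomials $z^\epsilon Q(z^p)$ with
$Q\in X_r(\CM^\times)$, and $h$ is the homeomorphism
$z^\epsilon Q(z^p)\mapsto Q$. Its weight is read off from its definition.
\end{proof}

\section{Proof of the theorem}

For a space $X$ with a $\CM^\times$-action and an integer $d\geq1$, consider
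the property
\begin{equation}
\tag{$S_d$}
\pi_1(X^{\mu_d},x)\to\pi_1(X,x)^{\mu_d}\ \text{is bijective for all }
x\in X^{\mu_d}.
\end{equation}
It holds vacuously when $X^{\mu_d}$ is empty.

\begin{rem}
\label{transport}
A homeomorphism $X\to X'$ of weight $k$ turns the action of $\mu_d$ into that
of $\{\zeta^k\mid\zeta\in\mu_d\}=\mu_e$, where $e=d/\gcd(d,k)$. So $X$
satisfies $(S_d)$ if and only if $X'$ satisfies $(S_e)$.
\end{rem}

Configuration spaces are treated first; every case of the theorem reduces to
them.

\begin{prop}
\label{config}
The spaces $X_n(\CM)$ and $X_n(\CM^\times)$ satisfy $(S_d)$ for all $n\geq0$
and $d\geq1$.
\end{prop}

\begin{proof}
We use induction on $d$, for all these spaces at once. The case $d=1$ is
trivial. Let $d>1$, let $X=X_n(U)$ and $x\in X^{\mu_d}$, and choose a prime
$p$ dividing $d$. Let $h:X^{\mu_p}\to X_r(\CM^\times)$ be as in Lemma
\ref{power}.

By Lemma \ref{pure} (i) and Proposition \ref{aspherical}, the morphism
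$$\varphi:\pi_1(X^{\mu_p},x)\longrightarrow\pi_1(X,x)^{\mu_p}$$
is surjective, and its kernel $K$ does not map onto $\ZM/p$. Let $\gamma$ be a
loop representing an element of $K$. It is null-homotopic in $X$, so its
strings are closed. The strings of $h\circ\gamma$ are $p$-th powers of strings
of $\gamma$, so they are closed too. Thus $h$ identifies $K$ with a subgroup
of $P_r(\CM^\times)$. As $K$ does not map onto $\ZM$, Lemma \ref{pure} (ii)
gives $K=1$. Hence $\varphi$ is an isomorphism.

Since $\varphi$ is $\mu_d$-equivariant, it restricts to an isomorphism between
the subgroups fixed by $\mu_d$. This restriction is the second arrow in
$$\pi_1(X^{\mu_d},x)\longrightarrow\pi_1(X^{\mu_p},x)^{\mu_d}
\longrightarrow\pi_1(X,x)^{\mu_d}.$$
By induction $X_r(\CM^\times)$ satisfies $(S_{d/p})$, so $X^{\mu_p}$ satisfies
$(S_d)$ by Remark \ref{transport}. The first arrow is therefore an isomorphism
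as well.
\end{proof}

It remains to deduce that $X_W$ satisfies $(S_d)$ for every $d$, when $W$ is
one of the groups of Theorem \ref{main}. The identifications of spaces used
for this are essentially those of \cite{BDM}.

{\bf \flushleft The symmetric groups.}
For $W=\Sym_n$, the space $X_W$ consists of the configurations in $X_n(\CM)$
with barycentre $0$. Translating a configuration so that its barycentre moves
linearly to $0$ is a $\CM^\times$-equivariant deformation retraction of
$X_n(\CM)$ onto $X_W$. It restricts to a deformation retraction of
$X_n(\CM)^{\mu_d}$ onto $X_W^{\mu_d}$. So $(S_d)$ for $X_W$ follows from
Proposition \ref{config}.

{\bf \flushleft The groups $G(m,1,r)$, $m>1$.}
Here $W=\mu_m^r\rtimes\Sym_r$, and $\M\subset\CM^r$ is defined by $z_i\neq0$
and $z_i^m\neq z_j^m$ for $i\neq j$. The map
$(z_1,\ldots,z_r)\mapsto\{z_1^m,\ldots,z_r^m\}$ induces a homeomorphism
$X_W\to X_r(\CM^\times)$ of weight $m$. We conclude by Proposition
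\ref{config} and Remark \ref{transport}.

{\bf \flushleft The exceptional groups.}
Recall that homogeneous basic invariants of $W$, of degrees
$d_1\leq\cdots\leq d_l$, identify $X_W$ with the complement in $\CM^l$ of the
discriminant hypersurface. A scalar $\zeta$ acts on the $i$-th coordinate by
$\zeta^{d_i}$. Orlik and Solomon \cite{orso} proved that, if $W$ is a Shephard
group and $W'$ the associated Coxeter group, then basic invariants of $W$ and
$W'$, numbered by increasing degree, can be chosen so that the two
discriminant hypersurfaces coincide. Our nine groups are Shephard groups, with
the following data.
$$
\begin{array}{l|l|l|l|c}
W&\text{degrees of }W&W'&\text{degrees of }W'&k\\
\hline
G_4&4,6&\Sym_3&2,3&2\\
G_8&8,12&\Sym_3&2,3&4\\
G_{16}&20,30&\Sym_3&2,3&10\\
G_{25}&6,9,12&\Sym_4&2,3,4&3\\
G_{32}&12,18,24,30&\Sym_5&2,3,4,5&6\\
G_5&6,12&G(2,1,2)&2,4&3\\
G_{10}&12,24&G(2,1,2)&2,4&6\\
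G_{18}&30,60&G(2,1,2)&2,4&15\\
G_{26}&6,12,18&G(2,1,3)&2,4,6&3
\end{array}
$$
In each row the degrees of $W$ are $k$ times those of $W'$. The identity of
$\CM^l$ thus restricts to a homeomorphism $X_W\to X_{W'}$ of weight $k$. Each
$W'$ belongs to one of the two families treated above, so Remark
\ref{transport} finishes the proof of Theorem \ref{main}. \qed

\end{document}
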